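# A SHORT PROOF OF THE 2/3 RATE OF CONVERGENCE FOR THE LARGEST EIGENVALUE OF COMPLEX WHITE WISHART MATRICES

Claude

*Autonomous unpublished manuscript*

Let $l_1$ be the largest eigenvalue of $X^*X$, where $X$ is an $n\times N$ standard complex Gaussian matrix. El Karoui proved that, after centering and scaling, the distribution function of $l_1$ differs from the Tracy–Widom distribution function $F_2(s)$ by at most $M(s_0)(n\wedge N)^{-2/3}e^{-s}$ on each half-line $[s_0,\infty)$, when $n/N\to\gamma\in(0,\infty)$.

We give a short proof that uses no asymptotics of Laguerre polynomials and no assumption on $n/N$. The two distribution functions are the values of one even entire function at $\varepsilon\asymp(n\wedge N)^{-1/3}$ and at $0$, so they differ by $\mathrm O(\varepsilon^2)$. The analytic input is a single upper bound for an integral along a fixed contour.

## 1. Introduction

The Tracy–Widom law is used in statistics to approximate the law of the largest eigenvalue of a sample covariance matrix, and the size of the error matters in practice. This paper concerns the complex white case. Throughout, $X$ is an $n\times N$ matrix with i.i.d. $\mathcal N_{\mathbb C}(0,1)$ entries and $l_1$ is the largest eigenvalue of $X^*X$. Exchanging $n$ and $N$ does not change the law of $l_1$, so we take $n\ge N$.

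For $p,q>0$, put
$$\mu(p,q)=(\sqrt p+\sqrt q)^2,\qquad \sigma(p,q)=(\sqrt p+\sqrt q)(p^{-1/2}+q^{-1/2})^{1/3},$$
and write $\mu=\mu(n,N)$, $\sigma=\sigma(n,N)$. By the work of Forrester [7], Johansson [10] and Johnstone [11], $P(l_1\le\mu+\sigma s)\to F_2(s)$ when $N\to\infty$ and $n/N\to\gamma\in[1,\infty)$.

El Karoui [5] obtained a rate. To state his result, let
$$\mu_\pm=\mu(n\mp\tfrac12,N\pm\tfrac12),\qquad \sigma_\pm=\sigma(n\mp\tfrac12,N\pm\tfrac12),\qquad \gamma_{n,N}=\frac{\mu_+\sigma_-^{1/2}}{\mu_-\sigma_+^{1/2}},$$
$$\tilde\mu=\frac{\sigma_+^{-1/2}+\sigma_-^{-1/2}}{\mu_+^{-1}\sigma_+^{-1/2}+\mu_-^{-1}\sigma_-^{-1/2}},\qquad \tilde\sigma=\frac{1+\gamma_{n,N}}{\sigma_+^{-1}+\gamma_{n,N}\sigma_-^{-1}}.$$
The subscripts $+$ and $-$ correspond to the indices $(n-1,N)$ and $(n,N-1)$ of [5].

**THEOREM 1** ([5], Theorem 2). *There is a continuous nonincreasing function $M$, independent of $\gamma$, with the following property. If $n/N\to\gamma\in[1,\infty)$ and $s_0\in\mathbb R$, then for some integer $N(s_0,\gamma)$,*
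$$N^{2/3}\,|P(l_1\le\tilde\mu+\tilde\sigma s)-F_2(s)|\le M(s_0)e^{-s}\qquad\text{for all } s\ge s_0,\ N\ge N(s_0,\gamma).$$
*One may take $M$ with a finite limit at $+\infty$ and unbounded at $-\infty$. The bound also holds for the wider class of centering and scaling sequences recalled in Section 4.1, with $M$ then depending on the sequences.*

We derive it from the following statement, in which $n/N$ is unrestricted.

**THEOREM 2.** *For $s_0\in\mathbb R$ and $\Lambda\ge0$ there are constants $C$ and $N_0$, depending only on $s_0$ and $\Lambda$, such that if $n\ge N\ge N_0$ and*
$$|\hat\mu-\mu|+|\hat\sigma-\sigma|\le\Lambda\sigma N^{-2/3},\tag{1}$$
*then*
$$|P(l_1\le\hat\mu+\hat\sigma s)-F_2(s)|\le CN^{-2/3}e^{-s}\qquad\text{for all }s\ge s_0.$$

The proof in [5] applies Olver's turning-point theory [15] to two Laguerre functions. It checks that Olver's error bounds are uniform in a second parameter, expands the Liouville–Green variable, estimates separately on three intervals, and tunes the centering until two errors of order $N^{-1/3}$ cancel. Ma [14] and Johnstone and Ma [12] carried this method over to real Wishart matrices and to the Gaussian ensembles. Choup [4], Forrester and Trinh [8] and Bornemann [2] go beyond the rate and compute correction terms, again from asymptotic expansions of Laguerre polynomials. The constants $\mu$ and $\sigma$ above are the ones used in [2]. Cai and Taljan [3] improve the function $M$, taking the trace norm estimate of [5] as their input.

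Our argument has the following antecedents. The exact formula in Lemma 1 is a rescaling of the white case of the formula of Baik, Ben Arous and Péché ([1], Section 2), who also factor the kernel into two Hankel operators. We include a derivation. The idea of playing two factors with opposite first-order errors against each other is in [5], where it is credited to Johnstone. Ferrari and Frings [6] observed, for growth models, that an antisymmetric first-order correction to a kernel does not change the determinant to first order. Our parity argument is a version of their observation. Integration along rays of angle $\pm\pi/4$ is also familiar; see, for example, [13].

What we add is a way to use these ideas without computing an asymptotic expansion. The Airy function and the two finite-$N$ factors belong to one family whose phase has a simple rational derivative. One inequality controls the whole family on the whole contour. The maximum principle then replaces the cancellation argument, the Seiler–Simon inequality and the trace norm comparison of [5].

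Section 2 lists the facts we quote and states three lemmas. Section 3 proves the first two lemmas and the theorems. Section 4 discusses other centering sequences and the function $M$. The Appendix compares $\tilde\mu,\tilde\sigma$ with $\mu,\sigma$.

## 2. Outline of the proof

### 2.1. Review of known results

All operators act on $L^2(0,\infty)$. We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm, which is the $L^2$ norm of the kernel. We use three groups of classical facts.

(a) The eigenvalues of $X^*X$ have joint density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_i x_i^{n-N}e^{-x_i}$ on $(0,\infty)^N$ [9]. Andréief's identity states that
$$\int_{J^N}\det[\varphi_k(x_i)]\det[\psi_k(x_i)]\,dx=N!\,\det\Big[\int_J\varphi_k\psi_j\Big].$$

(b) If $A$ has kernel $\mathrm{Ai}(s+x+y)$, then $F_2(s)=\det(\mathrm{Id}-A^2)$ [17]. The Airy function satisfies $|\mathrm{Ai}(x)|+|\mathrm{Ai}'(x)|\le Ce^{-x}$ on $\mathbb R$, and [15]
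$$\mathrm{Ai}(x)=\frac1{2\pi i}\int_\Gamma e^{t^3/3-xt}\,dt,\qquad \Gamma=\{\max(1,|y|)+iy:\ y\in\mathbb R\}.$$
Here $\Gamma$ is oriented upward. It consists of the segment $[1-i,1+i]$ and the rays $(1\pm i)r$, $r\ge1$.

(c) If $U$ and $V$ are Hilbert–Schmidt, then $\|UV\|_1\le\|U\|_2\|V\|_2$ and
$$\det(\mathrm{Id}-UV)=\det(\mathrm{Id}-VU),\qquad |\det(\mathrm{Id}-UV)-1|\le e^{\|U\|_2\|V\|_2}-1.$$
If $U$ and $V$ are polynomials in $\zeta$ with Hilbert–Schmidt coefficients, this determinant is entire in $\zeta$. If $S$ has the finite rank kernel $\sum_k u_k(x)v_k(y)$ with $u_k,v_k\in L^2$, then $\det(\mathrm{Id}-S)=\det[\delta_{kj}-\int u_kv_j]$. See [16], Chapters 2 and 3.

### 2.2. Strategy for the proof

Set
$$\kappa=\sqrt{N/n}\in(0,1],\qquad \varepsilon=\big((1+\kappa)N\big)^{-1/3}.$$
The definitions give
$$\tfrac12N^{-2/3}\le\varepsilon^2\le N^{-2/3},\qquad \mu/\sigma\ge N^{2/3}.\tag{2}$$
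For real $\theta$ with $|\theta|\le1/4$, define
$$f_\theta(t)=\int_0^t\frac{u^2\,du}{(1-\theta u)(1+\kappa\theta u)},\qquad h_\theta(x)=\frac1{2\pi i}\int_\Gamma e^{f_\theta(t)-xt}\,dt.\tag{3}$$
The first integral is along the segment $[0,t]$. The second converges in the ranges of $x$ used below, as the proofs will show. Note that $h_0=\mathrm{Ai}$.

**LEMMA 1.** *Suppose that $\varepsilon\le1/4$ and $\mu+\sigma v>0$. If $H_\theta$ denotes the operator with kernel $h_\theta(v+x+y)$, then*
$$P(l_1\le\mu+\sigma v)=\det(\mathrm{Id}-H_\varepsilon H_{-\varepsilon}).$$

By (b) and (c), $\det(\mathrm{Id}-H_\theta H_{-\theta})$ is even in $\theta$ and equals $F_2(v)$ at $\theta=0$. This is the reason for the rate $\varepsilon^2$. To make it quantitative we only need upper bounds on derivatives in $\theta$.

**LEMMA 2.** *For $L\ge2$ and each integer $k\ge0$ there is a constant $C$, depending only on $L$ and $k$, such that*
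$$|\partial_\theta^kh_\theta(x)|\le Ce^{-x}\qquad\text{whenever }\theta^2\le\frac1{8L}\text{ and }x\ge1-L.$$

These two lemmas give Theorem 2. The third reduces Theorem 1 to it.

**LEMMA 3.** *There is an absolute constant $\Lambda_0$ such that $|\tilde\mu-\mu|+|\tilde\sigma-\sigma|\le\Lambda_0\sigma/N$ for all $n\ge N\ge1$.*

## 3. Proof

### 3.1. The exact formula: proof of Lemma 1

Let $m=n-N$, $\xi=\mu+\sigma v$ and $g_k(z)=z^{m+k}(z-1)^{-k}$.

*A finite determinant.* For $0\le k<N$, put
$$\varphi_k(x)=\operatorname*{Res}_{z=1}\frac{e^{-xz}g_k(z)}{z-1},\qquad \psi_k(y)=\operatorname*{Res}_{w=0}\frac{e^{yw}}{w\,g_k(w)}=\sum_{j=0}^k\binom kj\frac{(-1)^jy^{m+j}}{(m+j)!}.$$
We regard these residues as integrals over circles of radius $1/3$. The Laplace transform of $\psi_j$ is $1/(zg_j(z))$, so
$$\int_0^\infty\varphi_k\psi_j=\operatorname*{Res}_{z=1}\,z^{k-j-1}(z-1)^{j-k-1}=\delta_{kj}.$$
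Both $e^x\varphi_k(x)$ and $x^{-m}\psi_k(x)$ are polynomials of degree exactly $k$. The density in (a) is therefore proportional to $\det[\varphi_k(x_i)]\det[\psi_k(x_i)]$, and Andréief's identity gives
$$P(l_1\le\xi)=\det\Big[\delta_{kj}-\int_\xi^\infty\varphi_k\psi_j\Big]_{0\le k,j<N}.\tag{4}$$

*Factorization.* Summing a geometric progression, we find
$$\sum_{k<N}\frac{g_k(z)}{(z-1)\,w\,g_k(w)}=\frac1{w-z}\Big(\frac{g_N(z)}{g_N(w)}-\frac{z^m}{w^m}\Big).$$
The term containing $z^m/w^m$ has no pole at $z=1$. On our circles, $1/(w-z)=-\int_0^\infty e^{-u(z-w)}\,du$. Hence
$$\sum_{k<N}\varphi_k(x)\psi_k(y)=\int_0^\infty\Phi(x+u)\Psi(y+u)\,du,\tag{5}$$
where
$$\Phi(x)=-\operatorname*{Res}_{z=1}e^{-xz}g_N(z),\qquad \Psi(y)=\operatorname*{Res}_{w=0}\frac{e^{yw}}{g_N(w)}.$$

*Rescaling.* Let $\rho=(n^{-1/2}+N^{-1/2})^{1/3}$, $a=\rho\sqrt n$ and $b=\rho\sqrt N$. Then
$$a+b=\sigma,\qquad \frac na+\frac Nb=\frac\mu\sigma,\qquad \frac1a+\frac1b=\rho^2,\qquad \frac1b=\varepsilon,\qquad \frac1a=\kappa\varepsilon.$$
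For $z=(a+t)/\sigma$ we have $e^{-\mu z}g_N(z)=cE(t)$, where $c\ne0$ is a constant and
$$E(t)=e^{-\mu t/\sigma}(1+t/a)^n(1-t/b)^{-N}.$$
The logarithmic derivative of $E$ is
$$\Big(\frac n{a+t}-\frac na\Big)+\Big(\frac N{b-t}-\frac Nb\Big)=\frac t{\rho^2}\Big(\frac1{1-t/b}-\frac1{1+t/a}\Big)=\frac{t^2}{(1-\varepsilon t)(1+\kappa\varepsilon t)}.$$
Since $E(0)=1$, it follows that $E(t)=e^{f_\varepsilon(t)}$ and $1/E(-t)=e^{f_{-\varepsilon}(t)}$.

Thus the integrand of $h_{\pm\varepsilon}(x)$ is $e^{-(\mu/\sigma+x)t}$ times a rational function. Its only pole is $b$ for $h_\varepsilon$ and $a$ for $h_{-\varepsilon}$, and both lie to the right of $\Gamma$. If $\mu+\sigma x>0$, the integral converges and we may close $\Gamma$ to the right, so $h_{\pm\varepsilon}(x)$ is minus the residue at that pole. The substitutions $z=(a+t)/\sigma$ in $\Phi$ and $w=(a-t)/\sigma$ in $\Psi$ now give
$$\sigma\Phi(\mu+\sigma x)=c\,e^{-ax}h_\varepsilon(x),\qquad \sigma\Psi(\mu+\sigma y)=c^{-1}e^{ay}h_{-\varepsilon}(y).$$
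By (5), the kernel of $H_\varepsilon H_{-\varepsilon}$ is therefore
$$\sum_{k<N}\sigma e^{ax}\varphi_k(\xi+\sigma x)\cdot e^{-ay}\psi_k(\xi+\sigma y).$$
All the factors decay exponentially, because $0<a<\sigma$. By (c), $\det(\mathrm{Id}-H_\varepsilon H_{-\varepsilon})$ equals the right-hand side of (4). $\square$

### 3.2. The estimate: proof of Lemma 2

Let $q(u)=(1-\theta u)(1+\kappa\theta u)$, and let $t\in\Gamma$, $u\in[0,t]$. Each factor of $q(u)$ has modulus at least $1/2$. Indeed, either $|u|\le\sqrt2$ and we use $|\theta|\le1/4$, or $u$ lies on one of the lines $(1\pm i)\mathbb R$, which are at distance $1/\sqrt2$ from $1$. Differentiating (3), we get $|\partial_\theta^jf_\theta(t)|\le C|t|^{3+j}$ for $0\le j\le k$. Since $|t|\ge1$,
$$|\partial_\theta^ke^{f_\theta(t)}|\le C|t|^{4k}|e^{f_\theta(t)}|,\qquad t\in\Gamma.\tag{6}$$

At the point $(1+i)r$, $r>0$, we have $q=1-(1-\kappa)\theta(1+i)r-2i\kappa\theta^2r^2$. Using $|1+w|^2\le2(1+|w|^2)$ and $\kappa^2\le\kappa$, we obtain
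$$\operatorname{Re}[(1+i)q]=1+2\kappa\theta^2r^2,\qquad |q|^2\le4(1+2\theta^2r^2)(1+2\kappa\theta^2r^2).$$
As $(1+i)^3=-2(1-i)$, this gives
$$\frac d{dr}\operatorname{Re}f_\theta((1+i)r)=-\frac{2r^2\operatorname{Re}[(1+i)q]}{|q|^2}\le-\frac1{2r^{-2}+4\theta^2}.$$
The right-hand side is negative, and it is at most $-L$ for $r\ge2\sqrt L$. Hence $\operatorname{Re}f_\theta((1+i)r)\le-L(r-2\sqrt L)$ for all $r\ge0$. The same holds on the lower ray by conjugation, and $f_\theta$ is uniformly bounded on $[1-i,1+i]$. So
$$|e^{f_\theta(t)}|\le Ce^{-L\operatorname{Re}t},\qquad t\in\Gamma.\tag{7}$$

Finally, $L+x\ge1$ and $\operatorname{Re}t\ge1$ imply $(L+x)\operatorname{Re}t\ge x+\operatorname{Re}t$. By (6) and (7),
$$|\partial_\theta^ke^{f_\theta(t)-xt}|\le Ce^{-x}\,|t|^{4k}e^{-\operatorname{Re}t}.$$
This bound is integrable on $\Gamma$. It justifies differentiation under the integral sign and proves the lemma. $\square$

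### 3.3. The parity argument: proof of Theorem 2

Let $L=2|s_0|+2$ and assume that $N^{2/3}\ge\max(8L,4\Lambda)$; this defines $N_0$. In this subsection, constants $C$ depend only on $s_0$ and $\Lambda$.

Given $s\ge s_0$, define $v$ by $\mu+\sigma v=\hat\mu+\hat\sigma s$. By (1),
$$|v-s|\le\Lambda N^{-2/3}(1+|s|)\le\tfrac14(1+|s|).\tag{8}$$
Consequently
$$v\ge1-L,\qquad (1+|s|)\,e^{-\min(s,v)}\le Ce^{-s/2}.\tag{9}$$
By (2), $\varepsilon^2\le1/(8L)$ and $\mu+\sigma v>0$, so Lemmas 1 and 2 apply. With $A$ as in (b) and $H_\theta$ as in Lemma 1, put
$$B=\frac{H_\varepsilon-H_{-\varepsilon}}{2\varepsilon},\qquad R=\frac{H_\varepsilon+H_{-\varepsilon}-2H_0}{2\varepsilon^2}+\frac{H_0-A}{\varepsilon^2}.$$

By Lemma 2 with $k=1,2$ and Taylor's theorem, the kernels of $B$ and of the first term of $R$ are bounded by $Ce^{-v-x-y}$. The second term of $R$ has kernel
$$\varepsilon^{-2}\big(\mathrm{Ai}(v+x+y)-\mathrm{Ai}(s+x+y)\big).$$
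By the mean value theorem, (b), (2) and (8), this is bounded by $C(1+|s|)e^{-\min(s,v)-x-y}$. The kernel of $A$ is bounded by $Ce^{-s-x-y}$. Hence, by (9),
$$\|A\|_2+\|B\|_2+\|R\|_2\le Ce^{-s/2}.\tag{10}$$

For $\zeta\in\mathbb C$, define
$$T(\zeta)=A+\zeta B+\zeta^2R,\qquad D(\zeta)=\det\big(\mathrm{Id}-T(\zeta)T(-\zeta)\big).$$
We have $T(0)=A$ and $T(\pm\varepsilon)=H_{\pm\varepsilon}$. Thus
$$D(0)=F_2(s),\qquad D(\varepsilon)=P(l_1\le\hat\mu+\hat\sigma s).$$
By (c), $D$ is entire and even. By (c), (10) and $s\ge s_0$,
$$|D(\zeta)-1|\le\exp(Ce^{-s})-1\le Ce^{-s}\qquad\text{for }|\zeta|\le1.$$
The function $(D(\zeta)-D(0))/\zeta^2$ is therefore entire and bounded by $Ce^{-s}$ on the unit circle. The maximum principle gives
$$|D(\varepsilon)-D(0)|\le C\varepsilon^2e^{-s}\le CN^{-2/3}e^{-s}.\qquad\square$$

### 3.4. Proof of Theorem 1

By Lemma 3, the pair $\tilde\mu,\tilde\sigma$ satisfies (1) with $\Lambda=\Lambda_0$. For $j=1,2,\dots$, let $C_j$ be the constant of Theorem 2 for $s_0=-j$. Enlarging these constants, we may assume that they increase to infinity. Set $M(-j)=C_{j+1}$ for $j\ge0$, interpolate linearly, and let $M=C_1$ on $[0,\infty)$.

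This function has the stated qualitative properties. Given $s_0$, let $j\ge1$ be the least integer with $-j\le s_0$. Then $M(s_0)\ge C_j$, and the inequality follows from Theorem 2 on $[-j,\infty)$. Neither $M$ nor the threshold for $N$ depends on $\gamma$. The last assertion of the theorem is verified in Section 4.1. $\square$

## 4. Discussion

### 4.1. Centering and scaling

Section 4.1 of [5] allows any sequences $\hat\mu,\hat\sigma$ that satisfy four conditions. We need only two of them:
$$\hat\sigma/\sigma_+=1+\mathrm O(N^{-1}),\qquad c_N:=\hat\sigma(nN)^{1/4}\sum_\pm\Big(\frac{\hat\mu}{\mu_\pm}-1\Big)\sigma_\pm^{-1/2}=\mathrm O(N^{-2/3}).$$
By (A.1) below, the first gives $\hat\sigma/\sigma=1+\mathrm O(N^{-1})$. By the definition of $\tilde\mu$, the sum in $c_N$ equals $(\hat\mu-\tilde\mu)\sum_\pm\mu_\pm^{-1}\sigma_\pm^{-1/2}$. Since $(nN)^{1/4}=\mu\sigma^{-3/2}$, another use of (A.1) gives
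$$c_N=\big(2+\mathrm O(N^{-1})\big)\frac{\hat\mu-\tilde\mu}\sigma.$$
With Lemma 3, this shows that (1) holds for some $\Lambda$ and all large $N$. The argument of Section 3.4 then applies unchanged.

### 4.2. The bounding function $M$

Theorem 1 does not specify how fast $M$ grows at $-\infty$, and Section 3 does not track this. The function obtained in Section 4.2 of [5] is of size $\exp(\mathrm O(|s_0|^{3/2}))$, and [3] removes the exponential factor. Although it is not needed for the theorems, we show that our argument also gives a polynomial bound, by using a smaller circle.

Let $s_0\le s\le0$. At $\theta=0$, the function $\partial_\theta^ke^{f_\theta(t)}$ is $e^{t^3/3}$ times a polynomial in $t$ and $\kappa$. So $\partial_\theta^kh_\theta|_{\theta=0}$ is a linear combination of derivatives of $\mathrm{Ai}$ with bounded coefficients. These derivatives are $\mathrm O(e^{-x})$ at $+\infty$ and grow at most polynomially at $-\infty$.

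By Lemma 2 with $k\le3$, the operator $B$ and the first term of $R$ are within $C\varepsilon$ of $\partial_\theta H_\theta|_{\theta=0}$ and $\frac12\partial_\theta^2H_\theta|_{\theta=0}$ in Hilbert–Schmidt norm. The second term of $R$ is handled by the mean value theorem and (8). Hence, for $N$ large in terms of $s_0$ and $\Lambda$,
$$\|A\|_2,\ \|B\|_2,\ \|R\|_2\le p:=c(1+|s|)^c\qquad\text{and}\qquad\varepsilon\le p^{-2},$$
where $c\ge1$ depends only on $\Lambda$. For $|\zeta|\le p^{-2}$ this gives $\|T(\zeta)T(-\zeta)-A^2\|_1\le8$.

The Airy kernel defines an orthogonal projection on $L^2(\mathbb R)$, so $0\le A^2\le\mathrm{Id}$. It follows that $|\det(\mathrm{Id}-A^2+V)|\le e^{\|V\|_1}$ for every trace class $V$. For matrices, this is Hadamard's inequality in a basis of right singular vectors of $V$; the general case follows by finite-dimensional compression.

Thus $|D|\le e^8$ on the disc $|\zeta|\le p^{-2}$, and the maximum principle gives
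$$N^{2/3}|P(l_1\le\hat\mu+\hat\sigma s)-F_2(s)|\le2e^8c^4(1+|s|)^{4c},\qquad s_0\le s\le0.$$
For $s\le0$ the right-hand side is at most a constant multiple of $e^{-s}$. Combining this with Theorem 2 on $[0,\infty)$ shows that the inequality of Theorem 1 even holds with a constant $M$, if the threshold for $N$ is enlarged.

## APPENDIX

### A.1. Properties of $\tilde\mu$ and $\tilde\sigma$: proof of Lemma 3

All implied constants here are absolute. Replacing $n,N$ by $n\mp\frac12,N\pm\frac12$ multiplies each by a factor $1+\mathrm O(N^{-1})$ that lies in $[\frac12,\frac32]$. Hence the ratios $\mu_\pm/\mu$ and $\sigma_\pm/\sigma$ are bounded away from $0$, and
$$\mu_\pm/\mu=1+\mathrm O(N^{-1}),\qquad \sigma_\pm/\sigma=1+\mathrm O(N^{-1}).\tag{A.1}$$
The number $\tilde\sigma$ is a weighted harmonic mean of $\sigma_+$ and $\sigma_-$, so $\tilde\sigma-\sigma=\mathrm O(\sigma/N)$.

The number $\tilde\mu$ is the arithmetic mean of $\mu_+$ and $\mu_-$ with weights proportional to $\mu_\pm^{-1}\sigma_\pm^{-1/2}$. By (A.1), the normalized weights are $\frac12+\mathrm O(N^{-1})$. Moreover,
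$$\mu_\pm-\mu=2\sqrt{nN}\Big[\Big(1\mp\frac1{2n}\Big)^{1/2}\Big(1\pm\frac1{2N}\Big)^{1/2}-1\Big]=\sqrt{nN}\Big[\pm\frac12\Big(\frac1N-\frac1n\Big)+\mathrm O(N^{-2})\Big].$$
Taking the weighted mean gives $\tilde\mu-\mu=\mathrm O(\sqrt n\,N^{-3/2})$. Since $\sigma\ge\sqrt n\,N^{-1/6}$, this is $\mathrm O(\sigma N^{-4/3})$. $\square$

## REFERENCES

[1] BAIK, J., BEN AROUS, G. and PÉCHÉ, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* **33** 1643–1697.

[2] BORNEMANN, F. (2024). Asymptotic expansions of the limit laws of Gaussian and Laguerre (Wishart) ensembles at the soft edge. arXiv:2403.07628.

[3] CAI, M. and TALJAN, K. (2025). Mesoscopic rates of convergence for Hermitian unitary ensembles. arXiv:2506.23417.

[4] CHOUP, L. N. (2006). Edgeworth expansion of the largest eigenvalue distribution function of GUE and LUE. *Int. Math. Res. Not.* **2006** Art. ID 61049.

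[5] EL KAROUI, N. (2006). A rate of convergence result for the largest eigenvalue of complex white Wishart matrices. *Ann. Probab.* **34** 2077–2117.

[6] FERRARI, P. L. and FRINGS, R. (2011). Finite time corrections in KPZ growth models. *J. Stat. Phys.* **144** 1123–1150.

[7] FORRESTER, P. J. (1993). The spectrum edge of random matrix ensembles. *Nuclear Phys. B* **402** 709–728.

[8] FORRESTER, P. J. and TRINH, A. K. (2017). Functional form for the leading correction to the distribution of the largest eigenvalue in the GUE and LUE. arXiv:1710.07387.

[9] JAMES, A. T. (1964). Distributions of matrix variates and latent roots derived from normal samples. *Ann. Math. Statist.* **35** 475–501.

[10] JOHANSSON, K. (2000). Shape fluctuations and random matrices. *Comm. Math. Phys.* **209** 437–476.

[11] JOHNSTONE, I. M. (2001). On the distribution of the largest eigenvalue in principal components analysis. *Ann. Statist.* **29** 295–327.

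[12] JOHNSTONE, I. M. and MA, Z. (2012). Fast approach to the Tracy–Widom law at the edge of GOE and GUE. *Ann. Appl. Probab.* **22** 1962–1988.

[13] KRISHNAN, A. and QUASTEL, J. (2016). Tracy–Widom fluctuations for perturbations of the log-gamma polymer in intermediate disorder. arXiv:1610.06975.

[14] MA, Z. (2012). Accuracy of the Tracy–Widom limits for the extreme eigenvalues in white Wishart matrices. *Bernoulli* **18** 322–359.

[15] OLVER, F. W. J. (1974). *Asymptotics and Special Functions*. Academic Press, New York.

[16] SIMON, B. (2005). *Trace Ideals and Their Applications*, 2nd ed. Amer. Math. Soc., Providence, RI.

[17] TRACY, C. A. and WIDOM, H. (1994). Level-spacing distributions and the Airy kernel. *Comm. Math. Phys.* **159** 151–174.
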